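\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\eqd}{\stackrel{d}{=}}
\renewcommand{\phi}{\varphi}
\def\co#1{\operatorname{conv}[#1]}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\titleformat{\section}{\normalfont\bfseries}{\thesection}{1em}{\MakeUppercase}

\begin{document}
\begin{center}\LARGE
Reversed Monotonicity of the Sample Range:\\
Stochastic Orders for Volumes of Random Simplices

\normalsize\vspace{0.4cm}
\rule{5cm}{0.01cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kunis, Reichenwallner and Reitzner showed that shrinking a three-dimensional convex body can increase the expected volume of a random tetrahedron in it. We construct one pair of nested polytopes for which this happens to the expectation of every strictly increasing convex function of the volume. Pairs of convex bodies with this property exist precisely in dimensions $d\ge3$.

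For $d=3$, convexity of the function cannot be dropped, whichever pair is chosen. For $d\ge5$ it can: the smaller body may have the stochastically larger random simplex. The obstruction is the lower tail of the volume, which is monotone under inclusion precisely for $d\le3$.
\end{abstract}

\section{Introduction}

Let $L\subset K$ be two intervals, and draw independent uniform points $Y_1,\dots,Y_n$ from $L$ and $X_1,\dots,X_n$ from $K$. In distribution, the samples differ only in location and scale. Hence
\begin{equation}\label{eq:mon}
\E\phi(|\co{Y_1,\dots,Y_n}|)\le \E\phi(|\co{X_1,\dots,X_n}|)
\end{equation}
for every increasing $\phi:[0,\infty)\to\R$, where $|\cdot|$ is Lebesgue measure.

For convex bodies $L\subset K\subset\R^d$ the convex hull plays the role of the sample range. The basic case is $n=d+1$, and we write $V_K$ for the volume of the simplex spanned by $d+1$ independent uniform points in $K$. Meckes \cite{meck} asked whether $\E V_L\le\E V_K$. Rademacher \cite{rad} proved this for $d=2$ and disproved it for $d\ge4$, where he also treated all higher integer moments. Reichenwallner and Reitzner \cite{rr} showed that the $k$-th moment is not monotone for integers $k\ge3$ if $d=2$, and for integers $k\ge2$ if $d=3$. Kunis, Reichenwallner and Reitzner \cite{krr} completed the picture by proving that $\E V_L>\E V_K$ can occur for $d=3$.

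These results concern one moment at a time. We ask how far the failure extends: {\it Can a single pair $L\subset K$ reverse \eqref{eq:mon} for all increasing convex functions, or even for all increasing functions?} The two classes define the increasing convex order and the usual stochastic order. Our main result settles the first question in all dimensions.

\begin{theorem}\label{Th1}
For every $d\ge3$ there are convex bodies $L\subset K\subset\R^d$ such that
\begin{equation}\label{eq:rev}
\E\phi(V_L)>\E\phi(V_K)
\end{equation}
for {\bf every} strictly increasing convex $\phi:[0,\infty)\to\R$. For $d=3$ they can be taken to be polytopes arbitrarily close to a tetrahedron.
\end{theorem}

The main theorem of \cite{krr} is the case $d=3$, $\phi(v)=v$. By Rademacher's planar result, there is no such pair for $d\le2$. From dimension five on, the whole distribution can be reversed.

\begin{theorem}\label{Th2}
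For every $d\ge5$ there are convex bodies $L\subset K\subset\R^d$ such that
$$\Prob(V_L>t)\ge\Prob(V_K>t)\qquad\text{for all }t\ge0,$$
and \eqref{eq:rev} holds for every strictly increasing $\phi$.
\end{theorem}

This is impossible in dimension three. The reason lies in the lower tail, which we measure by
$$\rho(K)=\lim_{t\downarrow0}t^{-1}\,\Prob(V_K\le t).$$

\begin{theorem}\label{Th3}
If $d\le3$, then $L\subsetneq K$ implies $\rho(L)>\rho(K)$. For $d=3$ we have
$$\frac{\rho(L)}{\rho(K)}\ge\left(\frac{|K|}{|L|}\right)^{4-3\pi^2/8},\qquad 4-\frac{3\pi^2}8=0.298\ldots$$
For every $d\ge4$ there are convex bodies $L\subset K$ with $\rho(L)<\rho(K)$.
\end{theorem}

So the word ``convex'' cannot be removed from the condition on $\phi$ in the three-dimensional case of Theorem~\ref{Th1}. We have not been able to decide whether Theorem~\ref{Th2} holds for $d=4$; Theorem~\ref{Th3} shows that the lower tail does not prevent it. The method behind Theorem~\ref{Th3} also rules out a stochastic reversal for large samples.

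\begin{theorem}\label{Th4}
If $n>\binom{d^2}{d}$, there is $q=q(n,d)>0$ such that the map $K\mapsto\E|\co{X_1,\dots,X_n}|^{-q}$ is finite and strictly decreasing under inclusion.
\end{theorem}

\bigskip
As in the earlier papers, the examples are small perturbations of one body near a boundary point. Let $V_{K,z}$ be the volume of the simplex spanned by a fixed point $z$ and $d$ independent uniform points in $K$, and put $x_+=\max(x,0)$. We use the following uniform version of Rademacher's reduction \cite{rad}.

\begin{lemma}\label{lem:red}
Let $K_0$ be a convex body, $z\in\bd K_0$, and $m$ the largest possible value of $V_{K_0,z}$. Suppose that
$$\E(V_{K_0,z}-t)_+<\E(V_{K_0}-t)_+\qquad\text{for }0\le t\le m.$$
Then there are convex bodies $L\subset K$, arbitrarily close to $K_0$, which satisfy \eqref{eq:rev} for all strictly increasing convex $\phi$. If $K_0$ is a polytope, so are $L$ and $K$.
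\end{lemma}

In dimension three we apply this to the configuration studied in \cite{rr,krr}.

\begin{prop}\label{prop:main}
Let $T$ be a tetrahedron and $c$ the centroid of one of its facets. Then $V_{T,c}\le|T|/3$, and
$$\E(V_{T,c}-t)_+<\E(V_T-t)_+\qquad\text{for }0\le t\le|T|/3.$$
\end{prop}

The case $t=0$ was obtained in \cite{krr} from thirteen even moments and a polynomial majorant of degree $26$. We also use one-sided polynomial approximation, but first split off independent beta distributed factors from both volumes. After that, a few known moments and Urysohn's inequality suffice for all $t$.

\bigskip
Section~\ref{sec:dist} collects facts on the distributions of $V_K$ and $V_{K,z}$ and proves Lemma~\ref{lem:red}. Proposition~\ref{prop:main} and Theorem~\ref{Th1} are proved in Section~\ref{sec:one}, and the other theorems in Sections~\ref{sec:two} and~\ref{sec:three}. Background on integral geometry can be found in \cite{sw}, and on stochastic orders in \cite{ss}.

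\section{Distribution of the Volume of Random Simplices}\label{sec:dist}

We use the following stochastic form of the inequalities of Groemer and Busemann; see Paouris and Pivovarov \cite{pp}. If $S\subset\R^d$ is compact with positive volume and $B$ is the ball with centre $0$ and $|B|=|S|$, then for all $t$
\begin{equation}\label{eq:pp}
\Prob(V_S\le t)\le\Prob(V_B\le t),\qquad \Prob(V_{S,0}\le t)\le\Prob(V_{B,0}\le t).
\end{equation}
For $z\in\bd K$, the set $S=(K-z)\cup(z-K)$ has volume $2|K|$. Moreover $V_{K,z}\eqd V_{S,0}$, since the modulus of a determinant is even in each column. Thus
\begin{equation}\label{eq:pinned}
\Prob(V_{K,z}\le t)\le\Prob(V_{B,0}\le t)\qquad\text{if }z\in\bd K,\ |B|=2|K|.
\end{equation}

Next we determine the lower tails. Define $\rho(K,z)$ like $\rho(K)$, with $V_{K,z}$ in place of $V_K$. Hyperplanes $H=\{x:\langle x,u\rangle=s\}$ carry the measure $dH=\frac12\,du\,ds$, where $s\in\R$ and $du$ is surface measure on $S^{d-1}$. Let $A_K(H)$ be the $(d-1)$-volume of $K\cap H$, and put
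\begin{equation}\label{eq:IJ}
I(K)=\int A_K(H)^{d+1}\,dH,\qquad J(K,z)=\frac12\int_{S^{d-1}}A_K(z+u^\perp)^d\,du .
\end{equation}
These are classical functionals, studied by Schneider and Busemann; see \cite[Section~8.6]{sw}.

\begin{lemma}\label{lem:rho}
For $d\ge2$ and $z\in K$,
$$\rho(K)=\frac{2\,d!\,I(K)}{|K|^{d+1}},\qquad \rho(K,z)=\frac{2\,d!\,J(K,z)}{|K|^{d}}.$$
\end{lemma}

\begin{proof}
Condition on all vertices except the last random one. They span a simplex of $(d-1)$-volume $\Delta$ in a hyperplane $H$, which almost surely meets the interior of $K$. The volume is at most $t$ exactly if the last point has distance at most $d\cdot t/\Delta$ from $H$. The conditional probability, divided by $t$, is therefore bounded by a constant times $1/\Delta$, and it tends to $2dA_K(H)/(\Delta|K|)$. The affine Blaschke--Petkantschin formula
\begin{equation}\label{eq:bp}
\int_{(\R^d)^d}g=(d-1)!\int\Big(\int_{H^d}g\,\Delta\Big)\,dH
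\end{equation}
gives $\E\Delta^{-1}<\infty$ and, after dominated convergence, the first formula. The second follows in the same way from the linear Blaschke--Petkantschin formula, which is \eqref{eq:bp} for $d-1$ points and the hyperplanes through $z$, with $\frac12du$ in place of $dH$.
\end{proof}

In particular, a ball $B\subset\R^3$ with centre $0$ has
\begin{equation}\label{eq:rhoball}
\rho(B,0)=\frac{27\pi^2}{2|B|}.
\end{equation}

Let $R_j$ denote a random variable with density $jr^{j-1}$ on $[0,1]$. In all product representations below, the factors are independent.

\begin{lemma}\label{lem:fac}
Let $K\subset\R^3$ be a convex body, $z\in K$, and $B\subset\R^3$ a ball with centre $0$. There are positive random variables $W,W',W''$ with
$$V_K\eqd R_1R_2W,\qquad V_{K,z}\eqd R_1R_3W',\qquad V_{B,0}\eqd R_1R_2R_3W''.$$
\end{lemma}

\begin{proof}
A density on $\R^j$ which does not increase along rays from $0$ is a mixture of uniform densities on star-shaped sets. A vector with such a density can thus be written as $R_j\xi$. This is Khinchine's representation; see \cite{dj}. It applies to all projections of a uniform point in an origin-symmetric convex body, since their densities are even and log-concave.

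For $a_1,a_2,a_3\in\R^3$ we have $|\det(a_1,a_2,a_3)|=\|a_1\|\,\|Pa_2\|\,\|P'a_3\|$, where $P$ and $P'$ project onto $a_1^\perp$ and $\{a_1,Pa_2\}^\perp$. These projections depend only on the directions of $a_1$ and $Pa_2$. So for independent $a_i$ we may split off $R_3$ from $a_1$, then $R_2$ from $Pa_2$, and then $R_1$ from $P'a_3$, whenever the respective conditional density is of the above kind. For $V_{B,0}$ all three steps apply.

Now write two uniform points of $K$ as $y\pm a$. Given $y$, the vector $a$ is uniform in the symmetric body $(K-y)\cap(y-K)$. Grouping four points as $y\pm a$, $y'\pm a'$ gives $V_K=\frac23|\det(y'-y,a',a)|$. Conditionally on $y,y'$, the last two steps apply. Finally, $V_{K,z}=\frac13|\det(X_1-z,y-z,a)|$, and conditionally on $y$ the first and last steps apply.
\end{proof}

For the ball, representations by beta variables go back to Miles \cite{miles}; see also \cite{gkt}. We need one which relates $V_B$ to $V_{B,0}$. Their moments were already compared in \cite{rad,rr}.

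\begin{lemma}\label{lem:ball}
For the unit ball $B\subset\R^d$, $d\ge2$, we have $\frac12V_B\eqd Z\,V_{B,0}$, where $Z>0$ and
$$\E Z\ge\frac{d+1}{2\sqrt{d+2}},\qquad \E Z^{-1}\le\frac{2\sqrt{d+1}}{d}.$$
\end{lemma}

\begin{proof}
Miles' formulas \cite[Theorems 8.2.2 and 8.2.3]{sw} give, for integers $k\ge0$ and $x=(d+k)/2$,
\begin{equation}\label{eq:miles}
\frac{\E(V_B/2)^k}{\E V_{B,0}^k}
=2^{-k}\,\frac{\Gamma(\frac d2+1)\,\Gamma((d+1)x+1)}{\Gamma(x+1)\,\Gamma(d(x+\frac12)+1)}.
\end{equation}
Put $\lambda=\frac12(d+1)^{(d+1)/2}d^{-d/2}$. By Gauss' multiplication formula, the right side is a constant multiple of
$$\lambda^k\prod_{j=1}^d\frac{\Gamma(x+\frac j{d+1})}{\Gamma(x+\frac12+\frac jd)},$$
and it equals $1$ at $k=0$. For all real $k\ge-1$ it is therefore $\E Z^k$, where $Z=\lambda\sqrt{\beta_1\cdots\beta_d}$ and $\beta_j$ is beta distributed with parameters $\frac d2+\frac j{d+1}$ and $\frac12+\frac j{d(d+1)}$. Bounded variables are determined by their moments, so the representation follows.

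By log-convexity, $\gamma(x)=\Gamma(x+1)/\Gamma(x+\frac12)$ satisfies $x\le\gamma(x)^2\le x+\frac12$. It remains to insert this into
\[
\E Z=\frac{\gamma((d+1)^2/2)}{2\gamma((d+1)/2)},\qquad \E Z^{-1}=\frac{2\gamma(d/2)}{\gamma(d^2/2)}.\qedhere
\]
\end{proof}

All our examples come from one construction. Given $K_0$ and $z\in\bd K_0$, choose points $z_j\notin K_0$ tending to $z$ and put $K_j=\co{K_0,z_j}$. A hyperplane which strictly separates $z_j$ from $K_0$ and is close enough to $z_j$ cuts off from $K_j$ a cap $C_j$ of diameter less than $1/j$. Let $L_j\supset K_0$ be the remaining convex body. Let $V_j'$ be distributed as $V_{K_j}$ conditioned on at least one point falling into $C_j$. The following properties hold.
\begin{itemize}
\item[(a)] The law of $V_{K_j}$ is a mixture, with positive weights, of the laws of $V_{L_j}$ and $V_j'$.
\item[(b)] Under the conditioning, with probability tending to one, one point lies in $C_j$ and the others in $K_0$. Hence $V_j'\to V_{K_0,z}$ in distribution. Also $V_{K_j}\to V_{K_0}$ in distribution.
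\item[(c)] $V_j'\le m_j$ for numbers $m_j$ tending to the largest value $m$ of $V_{K_0,z}$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
By continuity, the assumption holds on $[0,m']$ for some $m'>m$. Functions of the form $t\mapsto\E(V-t)_+$ are $1$-Lipschitz, so by (b) those of $V_j'$ and $V_{K_j}$ converge uniformly on $[0,m']$. For large $j$ we get $\E(V_j'-t)_+<\E(V_{K_j}-t)_+$ on this interval, and by (c) the left side vanishes for $t\ge m'$.

A strictly increasing convex function has the form $\phi(v)=\phi(0)+\int(v-t)_+\,d\nu(t)$, with a positive measure $\nu$ on $[0,\infty)$ and $\nu([0,m'])>0$. Thus $\E\phi(V_j')<\E\phi(V_{K_j})$, and (a) gives $\E\phi(V_{L_j})>\E\phi(V_{K_j})$.
\end{proof}

\section{Proof of Theorem 1}\label{sec:one}

Let first $d\ge4$, and let $K_0$ be a half of the unit ball $B$, as in \cite{rad}. Then $V_{K_0,0}\eqd V_{B,0}$, and $w=\E Z>1$ in Lemma~\ref{lem:ball}. By \eqref{eq:pp} and Jensen's inequality,
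$$\E(V_{K_0}-t)_+\ge\E(ZV_{B,0}-t)_+\ge\E(wV_{B,0}-t)_+>\E(V_{K_0,0}-t)_+$$
for $0\le t\le m$. So Lemma~\ref{lem:red} applies.

For $d=3$ it suffices, again by Lemma~\ref{lem:red}, to prove Proposition~\ref{prop:main}. The volume of a simplex is convex in each vertex, so the maximum of $V_{T,c}$ is attained at vertices of $T$, and equals $|T|/3$. We next estimate the mean.

\begin{lemma}\label{lem:mean}
$\E V_{T,c}<0.01612\,|T|$.
\end{lemma}

\begin{proof}
By affine invariance we may assume that $c=0$, that the facet containing $c$ is an equilateral triangle with circumradius $1$, and that the fourth vertex is at height $\sqrt3/2$ above $c$. Then $|T|=3/8$. Let $X$ be uniform in $T$. The zonoid with support function $\frac12\E|\langle X,u\rangle|$ has volume $\frac16\E|\det(X_1,X_2,X_3)|=\E V_{T,c}$; see Vitale \cite{vit}. The mean of this support function over $S^2$ is $\frac14\E\|X\|$. Urysohn's inequality gives
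$$\E V_{T,c}\le\frac{4\pi}3\Big(\frac{\E\|X\|}4\Big)^3 .$$
We have $X=R_3\xi$, with $\xi$ uniform on the other three facets. Furthermore $\|\xi\|^2\eqd\frac38Y$, where
$$Y=2(1-R_2)^2+\tfrac23R_2^2\,(1+3R_1^2),\qquad \E Y=1,\quad \E Y^2=\tfrac{52}{45},\quad \E Y^3=\tfrac{290}{189}.$$
Using $(1+\sqrt Y)^2\le2(1+Y)$ and the Cauchy--Schwarz inequality,
$$1-\E\sqrt Y=\tfrac12\E(1-\sqrt Y)^2\ge\E\frac{(Y-1)^2}{4(Y+1)}
\ge\frac{(\E(Y-1)^2)^2}{4\,\E[(Y-1)^2(Y+1)]}=\frac{(7/45)^2}{4\cdot358/945}.$$
Hence $\E\sqrt Y<0.9841$. Since $\E R_3=\frac34$, we obtain
\[
\frac{\E V_{T,c}}{|T|}\le\frac{3\pi}{128}\Big(\frac38\Big)^{3/2}(\E\sqrt Y)^3<0.01612.\qedhere
\]
\end{proof}

The polynomial minorants will be taken from the following family.

\begin{lemma}\label{lem:poly}
Let $0\le\sigma\le1$ and $0\le\tau\le\frac32(1-\sigma)^2$. Then for all $w\ge0$
$$(w-1)_+^3\ge(w-1)^3+(1-\sigma w+\tau w^2)^2\,\big(1-(3-2\sigma)w\big).$$
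The right side is $w^2$ times a polynomial of degree at most three.
\end{lemma}

\begin{proof}
The constant and linear terms on the right cancel. The inequality is obvious if $(3-2\sigma)w\ge1$. Otherwise $w<1$ and $r=(1-\sigma)w/(1-w)\in[0,\frac12)$. Then $1-(3-2\sigma)w=(1-w)(1-2r)$ and
$$0\le1-\sigma w+\tau w^2\le(1-w)\big(1+r+\tfrac32r^2\big)\le(1-w)(1-2r)^{-1/2}.$$
So the right side is at most $(w-1)^3+(1-w)^3=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For $|T|=1$ the following values are known. The mean is due to Buchta and Reitzner \cite{br}, the next three moments are in Beck \cite[Tables 1.1 and 1.2]{beck}, and the last line is from \cite[Section~2]{krr}:
\begin{gather*}
\E V_T=\frac{13}{720}-\frac{\pi^2}{15\,015},\qquad \E V_T^2=\frac3{4000},\\
\E V_T^3=\frac{733}{12\,600\,000}+\frac{79\pi^2}{2\,424\,922\,500},\qquad \E V_T^4=\frac{871}{123\,480\,000},\\
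\E V_{T,c}^2=\frac1{2000},\qquad \E V_{T,c}^4=\frac{43}{27\,783\,000},\qquad \E V_{T,c}^6=\frac{347}{28\,805\,414\,400}.
\end{gather*}
From now on let $|T|=1000$, and put
$$\Phi(t)=\E(V_T-t)_+,\qquad\Psi(t)=\E(V_{T,c}-t)_+ .$$

\medskip\noindent{\it Lower bounds for $\Phi$.}
Take $W$ from Lemma~\ref{lem:fac}. Since $R_1R_2$ has density $2(1-x)$ on $[0,1]$,
\begin{equation}\label{eq:Phi}
\Phi(t)=\E\frac{(W-t)_+^3}{3W^2}.
\end{equation}
The moments $\mu_k=\E W^k=\binom{k+2}2\E V_T^k$ are
$$\mu_1=52.1947\ldots,\quad\mu_2=4500,\quad\mu_3=584\,961.3\ldots,\quad\mu_4=1.05806\ldots\cdot10^8 .$$
For $0<t\le20$ we apply Lemma~\ref{lem:poly} with $w=W/t$, $\sigma=t/30$ and $\tau=t^2/6000$. This gives $\Phi(t)\ge\frac13\mu_1-t+\nu_1t^2-\frac13\nu_2t^3$, where
\begin{align*}
\nu_1&=\frac1{15}-\frac{13\mu_1}{9000}+\frac{\mu_2}{90\,000}-\frac{\mu_3}{3.6\cdot10^7}=0.02502\ldots,\\
\nu_2&=\frac3{1000}-\frac{23\mu_1}{270\,000}+\frac{77\mu_2}{1.08\cdot10^8}-\frac{\mu_3}{5.4\cdot10^8}=0.000678\ldots
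\end{align*}
Therefore
\begin{equation}\label{eq:L1}
\Phi(t)\ge17.39-t+\frac{t^2}{40}-\frac{t^3}{4400}\qquad(0\le t\le20).
\end{equation}
For $\sigma=\frac34$, $\tau=\frac3{32}$, the cubic in Lemma~\ref{lem:poly} is $-\frac{17}{64}w+\frac{225}{1024}w^2-\frac{27}{2048}w^3$. So for all $t>0$
\begin{equation}\label{eq:L2}
t\,\Phi(t)\ge-\frac{17\mu_1t}{192}+\frac{75\mu_2}{1024}-\frac{9\mu_3}{2048\,t}\ge\Lambda(t):=329.5-4.622\,t-\frac{2571}t .
\end{equation}
By \eqref{eq:Phi} and H\"older's inequality, $\E[(W-t)W^2]\le(3\Phi(t))^{1/3}\mu_4^{2/3}$, that is,
\begin{equation}\label{eq:L3}
\Phi(t)\ge\frac{(\mu_3-\mu_2t)^3}{3\mu_4^2}.
\end{equation}

Finally, let $\frac12\le s<1$. The four corners of $T$ in which one barycentric coordinate exceeds $s$ are disjoint. With probability $24(1-s)^{12}$, each of them receives one random point. Their centroids span a tetrahedron of volume $s^3|T|$. Condition on the assignment of the points to the corners. As the signed volume is affine in each point, Jensen's inequality gives
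\begin{equation}\label{eq:L4}
\Phi(t)\ge24(1-s)^{12}(1000s^3-t).
\end{equation}

\medskip\noindent{\it Upper bounds for $\Psi$.}
Let $|B|=2000$ and take $W''$ from Lemma~\ref{lem:fac}. Then $\Prob(V_{B,0}>t)=\E(1-t/W'')_+^3$. Letting $t\downarrow0$ and using \eqref{eq:rhoball}, we find $\E(1/W'')=9\pi^2/4000<1/45$. By \eqref{eq:pinned} and Jensen's inequality, $\Prob(V_{T,c}>t)\ge(1-t/45)_+^3$. With Lemma~\ref{lem:mean} this yields, for $0\le t\le45$,
\begin{equation}\label{eq:U1}
\Psi(t)\le16.12-\int_0^t\Big(1-\frac s{45}\Big)^3ds=16.12-t+\frac{t^2}{30}-\frac{t^3}{2025}+\frac{t^4}{364\,500}.
\end{equation}

Now take $W'$ from Lemma~\ref{lem:fac}. Since $R_1R_3$ has density $\frac32(1-x^2)$ on $[0,1]$,
$$t\,\Psi(t)=\E\big[W'^2\chi(t/W')\big],\qquad\chi(x)=\tfrac18\,x(1-x)_+^3(3+x),$$
and $\E W'^2=2500$, $\E W'^4<1.8057\cdot10^7$, $\E W'^6<2.53\cdot10^{11}$. We claim that for $x>0$
$$\chi(x)\le\min\Big\{0.043,\ \ 0.0235+\frac{0.00214}{x^2},\ \ \frac{0.00685}{x^2},\ \ \frac{0.00252}{x^4}\Big\}.$$
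The functions $\chi(x)$ and $x^2\chi(x)$ are maximal at $\sqrt{8/5}-1$ and $\sqrt{16/7}-1$, with values $0.04294\ldots$ and $0.006847\ldots$ Also $x^4\chi(x)\le\frac12(\frac58)^5(\frac38)^3<0.00252$. For the second bound put $b=134\,000/13^7<0.00214$ and $g(x)=\chi(x)-bx^{-2}$. On $(0,1)$,
$$8x^3g'(x)=16b-x^3(1-x)^2(5x^2+10x-3).$$
The subtracted term is log-concave on the interval where it is positive, and it crosses the level $16b$ upwards at $x=\frac5{13}$. So this point is the only local maximum of $g$ in $(0,1)$. As $g<0$ on $[1,\infty)$, we get $g\le g(\frac5{13})=8720/13^5<0.0235$. The claim follows, and with it
\begin{equation}\label{eq:U2}
t\,\Psi(t)\le\min\Big\{107.5,\ \ 58.75+\frac{38\,700}{t^2},\ \ \frac{123\,700}{t^2},\ \ \frac{6.4\cdot10^8}{t^4}\Big\}.
\end{equation}

\medskip\noindent{\it Comparison.}
For $0\le t\le15$, \eqref{eq:L1} and \eqref{eq:U1} together with $t^4\le15t^3$ give
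$$\Phi(t)-\Psi(t)\ge1.27-\frac{t^2}{120}+\frac{t^3}{4500}.$$
The right side decreases on this interval and equals $0.145$ at $t=15$.

For $15\le t\le20$, the right side of \eqref{eq:L1} multiplied by $t$ is concave. Its values at the endpoints exceed $108.7$ and $111.4$. Hence $t\Phi(t)>107.5\ge t\Psi(t)$.

On $[20,28]$, $[28,38]$ and $[38,40]$ we compare the concave function $\Lambda$ with the first, second and third term of \eqref{eq:U2}, respectively. These terms are convex, so it is enough to check the endpoints:
$$\begin{array}{r|cccc}
t&20&28&38&40\\\hline
\Lambda(t)>&108.5&108.2&86.2&80.3\\
\text{first term}=&107.5&107.5&&\\
\text{second term}<&&108.12&85.56&\\
\text{third term}<&&&85.67&77.32
\end{array}$$

For $40\le t\le90$, the concave function $t(\mu_3-\mu_2t)$ exceeds $1.619\cdot10^7$, because it does so at both endpoints. By \eqref{eq:L3} and \eqref{eq:U2}, $t^3\Phi(t)>126\,000>t^3\Psi(t)$.

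For $90\le t\le112.5$ we use \eqref{eq:L4} with $s=\frac12$. For $112.5\le t\le1000/3$ we use it with $t=900s^3$, so that $\frac12\le s\le0.72$. In the two cases,
$$t^5\Phi(t)\ge\tfrac3{512}\,t^5(125-t)\qquad\text{and}\qquad t^5\Phi(t)\ge2400\cdot900^5s^{18}(1-s)^{12}.$$
Both right sides are log-concave, and they exceed $8\cdot10^8$ at $t=90,\,112.5$ and at $s=0.5,\,0.72$, respectively. Since $t^5\Psi(t)\le6.4\cdot10^8$, this proves Proposition~\ref{prop:main} and hence Theorem~\ref{Th1}.
\end{proof}

\section{Proof of Theorem 2}\label{sec:two}

Let $d\ge5$, let $K_0$ be a half of the unit ball $B$, and $z=0$. Denote by $F$ the distribution function of $V_{K_0,0}\eqd V_{B,0}$. Given $d-1$ of the random points, $V_{B,0}$ is a multiple of $|\langle X_d,u\rangle|$ for a unit vector $u$, and this variable has a decreasing density. Thus $F$ is continuous and concave on $[0,\infty)$, and strictly increasing on $[0,m]$.

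By Lemma~\ref{lem:ball}, $\theta=\E Z^{-1}<1$. Consider the bodies $L_j\subset K_j$ of Section~\ref{sec:dist}. Since $|K_j|\ge|B|/2$, \eqref{eq:pp} and Jensen's inequality give
\begin{equation}\label{eq:theta}
\Prob(V_{K_j}\le t)\le\Prob(ZV_{B,0}\le t)=\E F(t/Z)\le F(\theta t).
\end{equation}
We claim that for all large $j$
\begin{equation}\label{eq:claim}
\Prob(V_j'\le t)\ge F(\theta t)\qquad\text{for all }t>0.
\end{equation}
Suppose that this fails at a point $t_j$ for infinitely many $j$. By (c), $t_j\le m_j$, so we may assume $t_j\to t\in[0,m]$. If $t>0$, then (b) gives $F(t)\le F(\theta t)$, which is false.

Let $t=0$. By (b) there are points $y_j\in C_j$ with
$$\Prob(V_j'\le t_j)\ge(1-o(1))\,\Prob(V_{K_0,y_j}\le t_j).$$
On the right, condition on $d-1$ of the random points, as in the proof of Lemma~\ref{lem:rho}. The function $A_{K_0}$ is continuous at hyperplanes meeting the interior of $K_0$, and $y_j\to0$. So the conditional probability, divided by $t_j$, almost surely has the same limit as for the fixed vertex $0$. By Fatou's lemma,
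$$\liminf_j t_j^{-1}\Prob(V_j'\le t_j)\ge\rho(K_0,0)>\theta\rho(K_0,0)=\lim_j t_j^{-1}F(\theta t_j).$$
This contradiction proves \eqref{eq:claim}.

From \eqref{eq:theta}, \eqref{eq:claim} and (a) we obtain $\Prob(V_{L_j}\le t)\le\Prob(V_{K_j}\le t)$ for all $t$. For large $j$ this is strict at $t=m$, because $\Prob(V_j'\le m)\to1>F(\theta m)$. The two laws are thus ordered and different, which gives \eqref{eq:rev} for every strictly increasing $\phi$.\qed

\section{Proofs of Theorems 3 and 4}\label{sec:three}

Both monotonicity statements are proved by cutting with half-spaces, the Crofton-type argument used in \cite{rad}. In the next lemma, $I$ and $J$ are either the functionals \eqref{eq:IJ}, with $n=d+1$, or
\begin{equation}\label{eq:IJq}
\begin{aligned}
I(K)&=\int_{K^n}|\co{x_1,\dots,x_n}|^{-q}\,dx_1\cdots dx_n,\\
J(K,z)&=\int_{K^{n-1}}|\co{z,x_2,\dots,x_n}|^{-q}\,dx_2\cdots dx_n,
\end{aligned}
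\end{equation}
for an exponent $q$ for which $I$ is finite.

\begin{lemma}\label{lem:cut}
Suppose that $n|K|\,J(K,z)\le N\,I(K)$ for all convex bodies $K\subset\R^d$ and all $z\in\bd K$. Then $L\subset K$ implies $I(L)/|L|^N\ge I(K)/|K|^N$.
\end{lemma}

\begin{proof}
In both cases $I(K)$ is the mass of $K^n$ under a permutation invariant measure. For \eqref{eq:IJ} this measure is the integral over $H$ of Lebesgue measure on $H^{d+1}$. Fix a unit vector $u$ and put $K^{(s)}=\{x\in K:\langle x,u\rangle\le s\}$. Almost every $n$-tuple has a unique highest point $y$ in direction $u$, so by Fubini's theorem
\begin{equation}\label{eq:top}
I(K^{(s)})=n\int_{K^{(s)}}J\big(K^{(\langle y,u\rangle)},y\big)\,dy .
\end{equation}
Thus $s\mapsto I(K^{(s)})$ is absolutely continuous. The assumption gives
$$\frac d{ds}\log I(K^{(s)})\le N\frac d{ds}\log|K^{(s)}|$$
for almost all $s$ with $|K^{(s)}|>0$. Hence a cut by a half-space does not decrease $I(K)/|K|^N$. The body $L$ is the intersection of a decreasing sequence of bodies obtained from $K$ by finitely many cuts, and both $I$ and the volume are continuous along decreasing sequences.
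\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
For $d=1$ we have $\rho(K)=2/|K|$. For $d=2$, \eqref{eq:bp} gives Crofton's identity $I(K)=3|K|^2$, so $\rho(K)=12/|K|$.

Let $d=3$. By Blaschke's theorem \cite{bla}, the expected area of a random triangle in a planar convex body is at most $\frac1{12}$ of the area of the body. Inserting this into \eqref{eq:bp}, with $g$ the indicator of $K^3$, gives $|K|^3\le\frac16I(K)$. Together with Lemma~\ref{lem:rho}, \eqref{eq:pinned} and \eqref{eq:rhoball}, we have
$$\rho(K)\ge\frac{72}{|K|},\qquad\rho(K,z)\le\frac{27\pi^2}{4|K|}\quad(z\in\bd K).$$
Hence $4|K|J(K,z)/I(K)=4\rho(K,z)/\rho(K)\le3\pi^2/8$. Lemma~\ref{lem:cut} with $N=3\pi^2/8$ gives the asserted inequality.

Now let $d\ge4$. It is enough to find $K_0$ and $z\in\bd K_0$ with
\begin{equation}\label{eq:goal}
\frac{J(K_0,z)}{|K_0|^d}>\frac{I(K_0)}{|K_0|^{d+1}}.
\end{equation}
Indeed, the bodies of Section~\ref{sec:dist} satisfy $A_{K_j}^{d+1}-A_{L_j}^{d+1}\ge(d+1)A_{K_0}^dA_{C_j}$, and so
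$$\frac{I(K_j)-I(L_j)}{|K_j|^{d+1}-|L_j|^{d+1}}\ge\frac1{|K_j|^d|C_j|}\int_{C_j}J(K_0,y)\,dy .$$
By Fatou's lemma, the lower limit of this quotient is at least the left side of \eqref{eq:goal}. On the other hand, $I(L_j)/|L_j|^{d+1}$ tends to the right side of \eqref{eq:goal}. Thus $\rho(K_j)>\rho(L_j)$ for large $j$.

For $d\ge5$ the half-ball with $z=0$ satisfies \eqref{eq:goal}, since \eqref{eq:theta} also holds for $K_0$ and gives $\rho(K_0)\le\theta\rho(K_0,0)$. For $d=4$ we take the cone
$$K_0=\{(x,h)\in\R^3\times\R:\|x\|\le h\le1\},\qquad z=(0,1).$$
Let $f_u$ be the density of $\langle X,u\rangle$ for $X$ uniform in $K_0$. The two sides of \eqref{eq:goal} are the integrals of $\frac12f_u(\langle z,u\rangle)^4$ and $\frac12\int f_u^5$ over $u\in S^3$. Both integrands are homogeneous of degree $-4$, so we may integrate over $u=(v,a)\in S^2\times\R$ instead. There $f_u$ depends only on $a$. Writing it as $f_a$ and using $f_{-a}(-s)=f_a(s)$, we see that \eqref{eq:goal} becomes
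\begin{equation}\label{eq:cone}
\int_0^\infty f_a(a)^4\,da>\int_{-1}^\infty\int_0^{a+1}f_a(s)^5\,ds\,da .
\end{equation}

We have $\langle X,u\rangle\eqd R_4(a+\xi)$, where $\xi$ has density $\frac34(1-x^2)$ on $[-1,1]$. Hence, for $0<s<a+1$,
$$f_a(s)=3s^3\int_{\max(s,a-1)}^{a+1}\frac{1-(w-a)^2}{w^4}\,dw=
\begin{cases}
x(1-y)(2-x+y),&s\ge a-1,\\[0.5ex]
4s^3/(a^2-1)^2,&s<a-1,
\end{cases}$$
where $x=a+1-s$ and $y=s/(a+1)$. The left side of \eqref{eq:cone} is
$$\int_0^\infty\frac{(1+2a)^4}{(1+a)^8}\,da=\frac{33}{35}=\frac{2079}{2205}.$$
Since $da\,ds=x(1-y)^{-2}\,dx\,dy$, the right side is
$$\int_0^1\!\!\int_0^2x^6(1-y)^3(2-x+y)^5\,dx\,dy+64\int_1^\infty\frac{(a-1)^6}{(a+1)^{10}}\,da=\frac{1924}{2205}+\frac2{63}=\frac{1994}{2205}.$$
This proves \eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th4}]
Among the simplices spanned by sample points, consider one of largest volume. All sample points have barycentric coordinates in $[-1,1]$ with respect to it. They therefore lie in a set whose volume is at most $2^dd!$ times that of the simplex. Hence
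$$\Prob(|\co{X_1,\dots,X_n}|\le t)\le\binom n{d+1}\Big(\frac{2^dd!\,t}{|K|}\Big)^{n-d-1}\Prob(V_K\le t)=O(t^{n-d}),$$
and $I$ in \eqref{eq:IJq} is finite for $0<q<n-d$.

Let $z\in\bd K$ have outer normal $u$, and put $\alpha=d(n-1-q)$. Write $y\in K$ as $y=(1-r)z+rw$ with $w\in K$ and $r\ge0$ minimal. For uniform $y$, the number $r$ is distributed as $R_d$. The homothety $x\mapsto(1-r)x+rw$ maps $z$ to $y$, and $K$ into $K^{(\langle y,u\rangle)}$. So $J(K^{(\langle y,u\rangle)},y)\ge(1-r)^\alpha J(K,z)$, and \eqref{eq:top} gives
$$I(K)\ge n|K|\,J(K,z)\,\E(1-R_d)^\alpha=n|K|\,J(K,z)\binom{\alpha+d}{d}^{-1}.$$
Thus Lemma~\ref{lem:cut} applies with $N=\binom{d(n-q)}d$, which tends to $\binom{d^2}d$ as $q\uparrow n-d$. Choose $q$ with $N<n$. Then $\E|\co{X_1,\dots,X_n}|^{-q}=I(K)/|K|^n$ is strictly decreasing in $K$.
\end{proof}

\end{document}
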